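\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage{parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\id}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lop}{\mathcal L}

\begin{document}
\title{Global dynamics of hydraulic fractures with leak-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical and formal studies of the Perkins--Kern--Nordgren model indicate that the loss of fluid to the surrounding rock slows the growth of a hydraulic fracture from $t^{4/5}$ to $t^{1/2}$. This loss is described by Carter's law, a memory term that depends on the history of the front and is infinite at the tip. Here, we prove that Nordgren's free boundary problem with constant injection has a unique global classical solution, and that its tip moves with the fluid velocity. The dimensionless length $L$ of the fracture satisfies the sharp bounds $\frac12\le tL'/L\le\frac45$ at all times. For large times, $L(t)=\frac2\pi t^{1/2}-c_1t^{1/8}+\mathcal O(t^{-1/8})$, with an explicit constant $c_1\approx0.197$. These results follow from an $L^1$ contraction principle for the opening and the leaked volume taken together. With Carter's law written in terms of the exposure time, the same principle gives global well-posedness for every nonnegative, locally bounded injection rate.
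\end{abstract}

\section{Introduction}
A viscous fluid pumped into rock at high pressure opens a fracture. Its growth is governed by elasticity, by the flow along the fracture and by filtration through its walls. Since the coupled problem is very hard to solve, the design of fracturing treatments has long relied on reduced models.

Carter \cite{carter} modeled the filtration by a loss rate inversely proportional to the square root of the time for which the wall has been exposed to the fluid. Perkins and Kern \cite{PK} computed the opening of a long fracture of fixed height. In 1972, Nordgren \cite{nordgren} combined these two ingredients with the local conservation of mass. The result is known as the PKN model.

Let $W(x,t)$ be the opening at distance $x$ from the well, $L(t)$ the length of the fracture, and $\tau(x)$ the time at which the front reaches $x$. The model reads
\begin{equation}\label{eq:dim}
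W_t-D\,(W^4)_{xx}+\frac{K}{\sqrt{t-\tau(x)}}=0,\qquad 0<x<L(t),
\end{equation}
with material constants $D,K>0$. The three terms represent storage, flow along the fracture and leak-off. The fracture is initially closed, the flux $-D(W^4)_x$ is prescribed at the well, and both the opening and the flux vanish at the tip.

For constant injection, Nordgren solved \eqref{eq:dim} numerically. He also found the laws $L\propto t^{4/5}$ and $L\propto t^{1/2}$ by dropping the leak-off and the storage term, respectively. Nolte's method for measuring leak-off in the field \cite{nolte79,nolte86} assumes that the true growth is a power law lying between the limiting regimes. Kemp \cite{kemp} expanded the solution near the tip for $K=0$, using the \emph{speed equation}, which equates the velocities of the tip and of the fluid. Formal expansions for $K>0$ and accurate simulations are due to Kovalyshen and Detournay \cite{KD} and to Kusmierczyk, Mishuris and Wrobel \cite{KMW}.

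These studies presuppose a solution with a regular front. The proper conditions at the tip have in fact been debated. Linkov \cite{linkov} pointed out that the problem is ill-posed if the position of the front is prescribed, and the finiteness of the fluid velocity at the tip enters \cite{WM} as an assumption (see also \cite{DP}). A rigorous theory exists for $K=0$, when \eqref{eq:dim} is the porous medium equation \cite{vazquez}. Imbert and Mellet \cite{IM11,IM15} constructed solutions of a model with nonlocal elasticity, again for impermeable rock. For $K>0$, we know of no earlier proof of existence, of uniqueness, or of either growth law. The obstacle is that the last term in \eqref{eq:dim} depends on the past of the unknown front, and blows up exactly where the diffusion degenerates.

Here, we prove that Nordgren's problem has a unique global classical solution, and we derive the speed equation instead of assuming it (Theorem \ref{thm:classical}). We prove both of Nordgren's laws and show that the instantaneous growth exponent always lies between them. We also locate the front up to an error that tends to zero for large times (Theorems \ref{thm:growth} and \ref{thm:large}). Weak solutions exist, are unique and depend continuously on the data for arbitrary pumping schedules (Theorem \ref{thm:weak}).

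\section{Preliminaries}
\subsection{The PKN model in dimensionless variables}
Let $Q$ be a characteristic injection rate. We measure time in units of $t_*=(Q^2/(DK^5))^{2/3}$, length in units of $Qt_*^{1/2}/K$, and opening in units of $Kt_*^{1/2}$. With the flux $J=-(w^4)_x$, the problem becomes
\begin{equation}\label{eq:PKN}
\begin{gathered}
w_t-(w^4)_{xx}+\frac1{\sqrt{t-\tau(x)}}=0\quad\text{in }\Omega=\{(x,t):0<x<L(t)\},\\
J(0,t)=q(t),\qquad w(L(t),t)=J(L(t),t)=0,\qquad L(0)=0,\qquad \tau=L^{-1}.
\end{gathered}
\end{equation}
Constant injection corresponds to $q\equiv1$. In this case no parameter is left, so our results cover all positive values of $D$, $K$ and $Q$.

\subsection{Set-up and assumptions}
We write $z_+=\max(z,0)$. The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Our only assumption on the injection rate is the following.
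\begin{description}
\item[(H)] The function $q:[0,\infty)\to[0,\infty)$ is measurable and locally bounded.
\end{description}

Let $\mathcal X$ be the set of measurable functions $w:(0,\infty)^2\to[0,\infty)$ that are bounded and have bounded support in each strip $0<t<T$. For $w\in\mathcal X$, define the exposure time, the leaked volume and the leak-off rate by
\begin{equation}\label{eq:theta}
\theta(x,t)=\bigl|\{s\in(0,t):w(x,s)>0\}\bigr|,\qquad v=2\sqrt\theta,\qquad g=v_t.
\end{equation}
For fixed $x$, the function $v$ is continuous and nondecreasing. It vanishes on an initial interval, on which $w=0$ a.e., and is locally Lipschitz afterwards. Hence it is absolutely continuous. It follows that $g$ is integrable in each strip and that, almost everywhere,
\begin{equation}\label{eq:g}
g=2/v\quad\text{on }\{w>0\},\qquad g=0\quad\text{on }\{w=0\}.
\end{equation}
If the front never recedes, then $\theta=(t-\tau(x))_+$ and $g$ is exactly the leak-off term in \eqref{eq:PKN}. If part of the fracture closes, \eqref{eq:theta} stops the clock there until it reopens.

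\begin{definition}
A function $w\in\mathcal X$ is a \emph{weak solution} with rate $q$ if
\begin{equation}\label{eq:weak}
\iint\bigl[(w+v)\phi_t+w^4\phi_{xx}\bigr]\id x\id t+\int q(t)\phi(0,t)\id t=0
\end{equation}
for all $\phi\in C_c^\infty([0,\infty)^2)$ with $\phi_x(0,t)=0$. It is a \emph{subsolution} (\emph{supersolution}) if the left-hand side is nonnegative (nonpositive) for all such $\phi\ge0$.
\end{definition}

\begin{definition}
A pair $(w,L)$ is a \emph{classical solution} if $L$ is continuous and strictly increasing on $[0,\infty)$, $w\in C(\overline\Omega)\cap C^{2,1}(\Omega)$ is positive in $\Omega$, $J$ is continuous on $\overline\Omega\setminus\{(0,0)\}$, and \eqref{eq:PKN} holds pointwise.
\end{definition}

A classical solution, extended by zero, is a weak solution. Indeed, $(w+v)_t+J_x=0$ in $\Omega$. Test this equation on $\{t>s\}$, $s>0$, with $\phi$ times a function that cuts off an $\varepsilon$-neighborhood of the front. Since the front is a monotone curve, this neighborhood has area $\mathcal O(\varepsilon)$, and $w+v$ and $J$ are $o(1)$ on it. Thus the cut-off error tends to zero. One more integration by parts and the limit $s\to0$ give \eqref{eq:weak}.

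\subsection{The PKN model is an $L^1$ contraction}
A fracture that reaches a point earlier loses fluid there at a lower rate. Leak-off can therefore amplify the difference between two openings. The main observation of this paper is that any such gain is paid for by an equal decrease in the difference of the leaked volumes.

We start with an inequality for the porous medium equation. By a \emph{test function on} $(0,R)\times(0,T)$ we mean a smooth $\phi\ge0$ on the closed rectangle that vanishes near $t=T$ and has $\phi_x=0$ at $x=0$ and $x=R$.

\begin{lemma}\label{lem:kato}
Let $w_1,w_2\ge0$ be bounded and let $F$ be integrable on $(0,R)\times(0,T)$. Let $\beta\in L^1(0,T)$ and $z=w_1-w_2$. Assume that
\[
\iint\bigl[z\phi_t+(w_1^4-w_2^4)\phi_{xx}+F\phi\bigr]\id x\id t+\int\beta(t)\phi(0,t)\id t\ge0
\]
for all test functions. Extend all functions by zero to $t<0$. Then, as distributions on $(-\infty,T)$,
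\[
\frac{\mathrm d}{\mathrm dt}\int_0^Rz_+\id x\le\beta_++\int_0^R\bigl(F\one_{\{z>0\}}+F_+\one_{\{z=0\}}\bigr)\id x .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:kato}.
\end{proof}

\begin{theorem}\label{thm:comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution, with rates $q_1$ and $q_2$ satisfying (H). Set
\[
\mathcal N(t)=\int_0^\infty\bigl[(w_1-w_2)_++(v_1-v_2)_+\bigr]\id x,\qquad\mathcal N(0)=0 .
\]
Then, for $s=0$ or a.e.\ $s>0$, and for a.e.\ $t>s$,
\begin{equation}\label{eq:contr}
\mathcal N(t)\le\mathcal N(s)+\int_s^t(q_1-q_2)_+\id t'.
\end{equation}
The same holds for sub- and supersolutions defined on a finite time interval.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:kato} with $R$ large, $F=g_2-g_1$ and $\beta=q_1-q_2$. Since $\partial_t(v_1-v_2)_+=-F\one_{\{v_1>v_2\}}$, we get $\mathcal N'\le\beta_++\int I\id x$, where
\[
I=F\one_{\{w_1>w_2\}}+F_+\one_{\{w_1=w_2\}}-F\one_{\{v_1>v_2\}}.
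\]
We use \eqref{eq:g} to show that $I\le0$ almost everywhere.

Suppose $F>0$, so that $w_2>0$. If $w_1<w_2$, then $I\le0$. If $w_1\ge w_2$, both openings are positive, so $g_2>g_1$ means $v_1>v_2$. Then $I=F-F=0$.

Suppose $F<0$, so that $w_1>0$. If $v_1\le v_2$, then $I\le0$. If $v_1>v_2$, then $w_2=0$, for otherwise $g_2=2/v_2>2/v_1=g_1$. Hence $w_1>w_2$, and again $I=0$.
\end{proof}

Contraction estimates for the sum of a mobile and an immobile phase are known for solute transport with adsorption \cite{KO}. The proof above uses only the monotonicity of the rate \eqref{eq:g}, so neither its discontinuity at $w=0$ nor its singularity at $v=0$ matters.

Lemma \ref{lem:kato} also gives a finite speed of propagation.

\begin{lemma}\label{lem:wave}
Let $0\le q\le\bar q$ and $R>T+\frac43\bar q^{\,3}$. Let $w\ge0$ be bounded on $(0,R)\times(0,T)$, with
\begin{equation}\label{eq:subPME}
\iint\bigl[w\phi_t+w^4\phi_{xx}\bigr]\id x\id t+\int q(t)\phi(0,t)\id t\ge0
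\end{equation}
for all test functions. Then $w\le\bar w:=\bigl(\bar q^{\,3}+\frac34(t-x)\bigr)_+^{1/3}$ almost everywhere.
\end{lemma}
\begin{proof}
We have $-(\bar w^4)_x=\bar w$. Thus $\bar w$ solves $\bar w_t=(\bar w^4)_{xx}$, has flux at least $\bar q$ at $x=0$, and vanishes near $x=R$. It therefore satisfies the reverse of \eqref{eq:subPME}. Apply Lemma \ref{lem:kato} with $F=0$ and $\beta=0$.
\end{proof}

\subsection{Rescaling space and time}
Let $w$ be a weak solution with $q\equiv1$. For $\lambda>0$ and $\alpha\in\mathbb R$, define
\[
w^{\alpha,\lambda}(x,t)=\lambda^{-\alpha}w(\lambda^{4\alpha}x,\lambda t).
\]
The leaked volume of this function is $v^{\alpha,\lambda}(x,t)=\lambda^{-1/2}v(\lambda^{4\alpha}x,\lambda t)$. The flux at $x=0$ is still one, and in the weak sense
\begin{equation}\label{eq:scaled}
\partial_t\bigl(\lambda^{5\alpha-1}w^{\alpha,\lambda}+\lambda^{4\alpha-1/2}v^{\alpha,\lambda}\bigr)=\bigl((w^{\alpha,\lambda})^4\bigr)_{xx}.
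\end{equation}
The choice $\alpha=1/5$ multiplies the leak-off by $\lambda^{3/10}$ and leaves the storage unchanged. The choice $\alpha=1/8$ multiplies the storage by $\lambda^{-3/8}$ and leaves the leak-off unchanged.

\section{Asymptotic behavior}\label{sec:asym}
In this section, $w$ is the weak solution with $q\equiv1$. We use its properties listed in Theorem \ref{thm:weak} below, whose proof does not depend on this section. The length and the volume of the fracture are
\[
L(t)=\bigl|\{x:w(x,t)>0\}\bigr|,\qquad V(t)=\int_0^\infty w(x,t)\id x .
\]

\subsection{The two limiting regimes}
Nordgren's first approximation \cite{nordgren} deletes $v$ from \eqref{eq:weak}. By Lemma \ref{lem:kato}, this leak-free problem has at most one solution $w_0\in\mathcal X$. Its existence is obtained in the proof of Theorem \ref{thm:growth}. By uniqueness it is self-similar, with front $\ell_0t^{4/5}$. Numerically, $\ell_0\approx1.3208$ \cite{linkov}.

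His second approximation deletes the storage term and is explicit:
\begin{equation}\label{eq:winf}
L_\infty(t)=\frac2\pi\sqrt t,\qquad w_\infty^4(x,t)=\frac{4\sqrt t}{\pi^2}\,\Phi\Bigl(\frac x{L_\infty(t)}\Bigr),\qquad\Phi(\xi)=\sqrt{1-\xi^2}-\xi\arccos\xi,
\end{equation}
with $\Phi=0$ for $\xi>1$. The corresponding leak-off rate is $g_\infty=(t-\pi^2x^2/4)^{-1/2}$. Direct integration gives
\begin{equation}\label{eq:infid}
\int_0^{L_\infty}g_\infty\id y=1,\qquad w_\infty^4(x,t)=\int_x^{L_\infty}(y-x)g_\infty\id y,\qquad\int_0^\infty w_\infty\id x=c_0t^{5/8}.
\end{equation}
Here $c_0$, and a related constant $c_1$ needed below, are
\begin{equation}\label{eq:const}
c_0=\Bigl(\frac2\pi\Bigr)^{3/2}\int_0^1\Phi^{1/4}\id\xi\approx0.367,\qquad c_1=\frac{\Gamma(13/8)}{\sqrt\pi\,\Gamma(9/8)}\,c_0\approx0.197 .
\end{equation}

\subsection{The growth exponent}
The full problem has no scaling symmetry. Nevertheless, each of the two rescalings changes the equation by a term of known sign. As in the homogeneity argument of B\'enilan and Crandall \cite{BC}, this controls time derivatives.

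\begin{theorem}\label{thm:growth}
Let $q\equiv1$.
\begin{enumerate}[(i)]
\item The function $w$ is continuous, $0\le J\le1$, and for all $\lambda\ge1$,
\begin{equation}\label{eq:cone}
\lambda^{-1/5}w(\lambda^{4/5}x,\lambda t)\le w(x,t)\le\lambda^{-1/8}w(\lambda^{1/2}x,\lambda t).
\end{equation}
\item The functions $L$ and $V$ are positive and locally Lipschitz on $(0,\infty)$. Wherever the derivatives exist,
\begin{equation}\label{eq:nolte}
\frac12\le\frac{tL'(t)}{L(t)}\le\frac45,\qquad\frac58\le\frac{tV'(t)}{V(t)}\le1 .
\end{equation}
\item As $t\downarrow0$, the ratio $t^{-4/5}L(t)$ increases to $\ell_0$, and $t^{-1/5}w(t^{4/5}x,t)$ increases to $w_0(x,1)$ uniformly in $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:weak}, $w+v$ is nondecreasing in $t$. By \eqref{eq:mass}, $J=\partial_t\int_x^\infty(w+v)\id y$ and $1-J=\partial_t\int_0^x(w+v)\id y$, so $0\le J\le1$. Since $w$ is continuous in time with values in $L^1$, we may take $u=w^4$ to be $1$-Lipschitz in $x$ for every $t$.

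Both $w$ and $v$ are nonnegative and nondecreasing in $t$. Hence \eqref{eq:scaled} shows that, for $\lambda\ge1$, $w^{1/5,\lambda}$ is a subsolution and $w^{1/8,\lambda}$ is a supersolution. Theorem \ref{thm:comp} gives \eqref{eq:cone}. Comparing supports and integrals, we find
\[
\lambda^{1/2}L(t)\le L(\lambda t)\le\lambda^{4/5}L(t),\qquad\lambda^{5/8}V(t)\le V(\lambda t)\le\lambda V(t).
\]
If $w(\cdot,t)$ vanished for some $t>0$, then so would $v(\cdot,t)$, contrary to \eqref{eq:mass}. This proves (ii), and shows that $L$ is an increasing homeomorphism of $[0,\infty)$.

The first inequality in \eqref{eq:cone} and the Lipschitz bound in $x$ give
\[
u(x,t)\le u(x,\lambda t)\le\lambda^{4/5}u(\lambda^{-4/5}x,t)\le\lambda^{4/5}u(x,t)+(\lambda^{4/5}-1)x .
\]
Thus $u$ is locally Lipschitz on $[0,\infty)\times(0,\infty)$. It is continuous at $t=0$ because $u\le L(t)$. This completes (i).

By \eqref{eq:cone}, the functions $w^{1/5,\lambda}$ increase as $\lambda\downarrow0$. They satisfy \eqref{eq:subPME}, so Lemma \ref{lem:wave} shows that their limit belongs to $\mathcal X$. Since $\lambda^{3/10}v^{1/5,\lambda}\le2\lambda^{3/10}\sqrt t$, the limit solves the leak-free problem and hence is $w_0$. The positivity set of an increasing limit is the union of the positivity sets, so $\lambda^{-4/5}L(\lambda)\uparrow\ell_0$. The convergence at $t=1$ is uniform, because the fourth powers are $1$-Lipschitz with uniformly bounded supports.
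\end{proof}

We now know that $w>0$ exactly for $0\le x<L(t)$, and that $\theta=(t-\tau(x))_+$ with $\tau=L^{-1}$. The next lemma records the regularity away from the tip.

\begin{lemma}\label{lem:interior}
The function $w$ belongs to $C^{2,1}(\Omega)$ and satisfies the differential equation in \eqref{eq:PKN}. The flux $J$ belongs to $W^{2,1}_{r,\mathrm{loc}}(\Omega)$ for all $r<\infty$. It is continuous up to $x=0$, where it equals one. For a.e.\ $t$ and all $x\in[0,L(t))$,
\begin{equation}\label{eq:flux}
J(x,t)=\int_x^{L(t)}(w_t+g)\id y,\qquad V'(t)=\int_0^{L(t)}w_t\id y\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
On $\{0\le x<L(t)\}$, the function $u=w^4$ is positive and locally Lipschitz, and $u_{xx}=w_t+g$ is locally bounded. Hence $u_x$ is continuous there, and $1-J=\int_0^x(w_t+g)\id y$ vanishes at $x=0$.

In $\Omega$, the function $u$ is a strong solution of $u_t-4u^{3/4}u_{xx}=-4u^{3/4}g$. We view this as a linear equation. Its coefficient and right-hand side are locally Lipschitz, by Theorem \ref{thm:growth}. The interior Schauder estimates give $u\in C^{2,1}(\Omega)$, and the interior $L^r$ estimates applied to difference quotients in $x$ give $u_x\in W^{2,1}_{r,\mathrm{loc}}(\Omega)$ \cite{lieberman}.

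Finally, $w(y,\cdot)$ is continuous, nondecreasing, zero before $\tau(y)$ and $C^1$ afterwards. It is therefore absolutely continuous, and \eqref{eq:flux} follows from \eqref{eq:mass} by Tonelli's theorem.
\end{proof}

\subsection{Large times}
For $x<L(t)$, we have $v(x,t)=\int_{\tau(x)}^t(t-s)^{-1/2}\id s$. The global mass balance is therefore the Abel equation
\[
V(t)+\int_0^t\frac{L(s)}{\sqrt{t-s}}\id s=t .
\]
Convolving with $t^{-1/2}$ and differentiating, we obtain
\begin{equation}\label{eq:abel}
L(t)=L_\infty(t)-\frac1\pi\int_0^t\frac{V'(s)}{\sqrt{t-s}}\id s .
\end{equation}
Thus the front lags behind $L_\infty$ by a multiple of the half derivative of the stored volume. Together with \eqref{eq:nolte}, this identity determines the lag.

\begin{theorem}\label{thm:large}
Let $q\equiv1$, and let $c_0,c_1$ be given by \eqref{eq:const}. There is an absolute constant $C$ with the following properties.
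\begin{enumerate}[(i)]
\item For all $x\ge0$ and $t>0$,
\[
0\le w_\infty^4(x,t)-w^4(x,t)\le Ct^{1/8},\qquad0\le c_0t^{5/8}-V(t)\le Ct^{1/4}.
\]
\item For all $t>0$,
\[
\frac2\pi t^{1/2}-\frac85c_1t^{1/8}\le L(t)\le\frac2\pi t^{1/2}.
\]
\item For all $t\ge1$,
\begin{equation}\label{eq:twoterm}
\Bigl|L(t)-\frac2\pi t^{1/2}+c_1t^{1/8}\Bigr|\le Ct^{-1/8}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:large}.
\end{proof}

Theorem \ref{thm:growth}(iii) and Theorem \ref{thm:large} show that none of the four constants in \eqref{eq:nolte} can be improved. In spite of the long memory, the expansion \eqref{eq:twoterm} does not depend on how the pumping was started.

\begin{cor}
Let $q$ satisfy (H), with $q(t)=1$ for $t\ge t_0$. Then the length of the corresponding fracture is $\frac2\pi t^{1/2}-c_1t^{1/8}+\mathcal O(t^{-1/8})$ as $t\to\infty$.
\end{cor}
\begin{proof}
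Denote this solution by $\tilde w$, its leaked volume by $\tilde v$ and its length by $\tilde L$. The solution $w$ delayed by $t_0$ has rate $\one_{\{t>t_0\}}\le q$, so $\tilde L(t)\ge L(t-t_0)$. By Theorem \ref{thm:large}, $w$ and $v$ tend to infinity locally uniformly in $x$. Hence there is $t_1>0$ with $\tilde w(\cdot,t_0)\le w(\cdot,t_0+t_1)$ and $\tilde v(\cdot,t_0)\le v(\cdot,t_0+t_1)$. Apply \eqref{eq:contr} with $s=t_0+t_1$ to $\tilde w$ delayed by $t_1$ and to $w$. Every $s$ is allowed here, because $\mathcal N$ is continuous. We get $\tilde L(t)\le L(t+t_1)$ for $t\ge t_0$, and \eqref{eq:twoterm} gives the claim.
\end{proof}

\section{Global existence and uniqueness}
We now construct the weak solution for an arbitrary injection rate. For constant injection, we then show that it is classical. There are four steps.
\begin{description}
\item[Step 1.] Solving a regularized problem on a lattice, with uniform bounds.
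\item[Step 2.] Passing to the limit, with a relaxed exposure time.
\item[Step 3.] Showing that no fluid leaks where the fracture is closed.
\item[Step 4.] Showing that the fluid velocity is continuous up to the tip when $q\equiv1$.
\end{description}
The first three steps prove the following theorem.

\begin{theorem}\label{thm:weak}
Assume (H). There is a unique weak solution $w$. It belongs to $C([0,\infty);L^1)$, is nonincreasing in $x$, and has $J\in L^2$ in each strip $0<t<T$. For a.e.\ $x$ and all $t$,
\begin{equation}\label{eq:mass}
\int_x^\infty(w+v)\id y=\int_0^tJ(x,s)\id s,\qquad\int_0^\infty(w+v)\id y=\int_0^tq(s)\id s .
\end{equation}
Solutions with ordered rates are ordered, and any two solutions satisfy
\[
\|(w_1-w_2)(t)\|_{L^1}+\|(v_1-v_2)(t)\|_{L^1}\le\int_0^t|q_1-q_2|\id s .
\]
If $q$ is nondecreasing, then $w$ is nondecreasing in $t$.
\end{theorem}

Uniqueness, ordering and stability follow from Theorem \ref{thm:comp}. So does the last statement, because a delayed solution is the solution with the delayed rate. By uniqueness, it suffices to construct $w$ on an arbitrary interval $(0,T)$. Fix $\bar q>0$ with $q\le\bar q$ on $(0,T)$, and fix $R>T+\frac43\bar q^{\,3}$.

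\subsection{The lattice problem}
Let $h=R/N$, $x_j=(j-\frac12)h$ and $H(s)=\min(1,s_+/h)$. For $1\le j\le N$, consider the system
\begin{equation}\label{eq:lattice}
\dot w_j+\dot v_j=\frac{J_{j-1}-J_j}h,\qquad\dot\theta_j=H(w_j),\qquad v_j=2\sqrt{\theta_j+h}-2\sqrt h,
\end{equation}
with zero initial data. Here $J_0=q$, $J_N=0$, and $J_j=\bigl((w_j)_+^4-(w_{j+1})_+^4\bigr)/h$ for $0<j<N$. The vector field is locally Lipschitz in $(w_j,\theta_j)$. Since $\dot w_j\ge0$ whenever $w_j\le0$, the solution is nonnegative.

To bound it from above, set
\[
m_j=\Bigl[\Bigl(a+\frac{2\bar qt}R\Bigr)^4+\frac{\bar q(R-x_j)^2}{2R}\Bigr]^{1/4},\qquad a=\Bigl(\frac{\bar qR}2\Bigr)^{1/4} .
\]
Its fluxes are $\bar J_j=\bar q(1-jh/R)$, and we use this formula for $j=0$ and $j=N$ too. The second term in the bracket is at most the first, so $\dot m_j\ge2^{1/4}\bar q/R\ge(\bar J_{j-1}-\bar J_j)/h$. The lattice system without $\dot v_j$ is cooperative, and $\dot v_j\ge0$. Hence $w_j\le m_j$, and the solution exists on $[0,T]$ with a bound independent of $h$. Multiplying \eqref{eq:lattice} by $hw_j^4$ and summing, we also get
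\begin{equation}\label{eq:energy}
\int_0^T\sum_{j=1}^{N-1}hJ_j^2\id t\le\int_0^Tqw_1^4\id t\le C .
\end{equation}

Next let $\delta_j=w_j-w_{j+1}$ and $e_j=\theta_j-\theta_{j+1}$ for $0<j<N$. The rate $\dot v_j=H(w_j)(\theta_j+h)^{-1/2}$ is nondecreasing in $w_j$ and nonincreasing in $\theta_j$. Hence there are bounded, nonnegative functions $A_j,B_j,C_j,D_j$ of time such that
\[
J_j=A_j\delta_j,\qquad\dot\delta_j=\frac{J_{j-1}-2J_j+J_{j+1}}h-B_j\delta_j+C_je_j,\qquad\dot e_j=D_j\delta_j .
\]
This is a linear cooperative system with zero initial data and the nonnegative source $J_0/h$. Therefore $w_j$ and $\theta_j$ are nonincreasing in $j$.

\subsection{Passage to the limit}
Let $w^h,\theta^h,v^h,J^h$ be the piecewise constant interpolants. The functions $\theta^h$ and $w^h+v^h$ are uniformly bounded and monotone in $x$, so they take values in a fixed compact subset of $L^1(0,R)$. The first is $1$-Lipschitz in time. By \eqref{eq:lattice} and \eqref{eq:energy}, the integral of the second against any smooth function of $x$ is equicontinuous in time.

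By the Arzel\`a--Ascoli theorem, along a subsequence, $w^h\to w$, $\theta^h\to\theta$ and $v^h\to v=2\sqrt\theta$ in $C([0,T];L^1)$ and almost everywhere. We may also assume that $J^h\rightharpoonup J=-(w^4)_x$ in $L^2$, and that $H(w^h)\rightharpoonup\theta_t$ weakly-$*$ in $L^\infty$. Thus
\begin{equation}\label{eq:relaxed}
0\le\theta_t\le1,\qquad\theta_t=1\quad\text{a.e.\ on }\{w>0\}.
\end{equation}
Summing by parts in \eqref{eq:lattice} and letting $h\to0$ gives, for every smooth $\phi$ and every $t\le T$,
\begin{equation}\label{eq:limit}
\int_0^R(w+v)\phi(x,t)\id x=\int_0^t\Bigl[\int_0^R\bigl((w+v)\phi_t+J\phi_x\bigr)\id x+q\phi(0,s)\Bigr]\id s .
\end{equation}
Functions $\phi$ independent of time yield \eqref{eq:mass}, with $R$ as the upper limit. Since $v$ is nondecreasing in time, \eqref{eq:subPME} holds as well. By Lemma \ref{lem:wave}, $w$ vanishes near $x=R$.

\subsection{Identification of the exposure time}
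It remains to show that $\theta_t=0$ a.e.\ on $\{w=0\}$. As before, $v$ is absolutely continuous in time. Let $g=v_t\ge0$ and $M(x,t)=\int_x^Rw\id y$. By \eqref{eq:mass}, for a.e.\ $x$ the function $M(x,\cdot)$ is absolutely continuous, and
\[
M_t=J-\int_x^Rg\id y .
\]
Because $w$ is nonincreasing in $x$, we have $M=0$ on $\{w=0\}$. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Hence $M_t=0$ and $J=-(w^4)_x=0$ a.e.\ on $\{w=0\}$, so that $\int_x^Rg\id y=0$ a.e.\ there.

The zero set of $w(\cdot,t)$ is an interval ending at $R$. We conclude that $g$, and with it $\theta_t=vg/2$, vanishes a.e.\ on $\{w=0\}$. By \eqref{eq:relaxed}, $\theta$ is the exposure time of $w$. In particular $v$ also vanishes near $x=R$, and the extension of $w$ by zero is a weak solution. This proves Theorem \ref{thm:weak}. \qed

\subsection{Regularity of the front}
The weak formulation imposes no condition on the speed of the front. The last step shows that the speed equation and the cube-root tip found formally in \cite{kemp,KD} are consequences of it.

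\begin{theorem}\label{thm:classical}
For $q\equiv1$, problem \eqref{eq:PKN} has a unique global classical solution, and it coincides with the weak solution. For each compact interval $I\subset(0,\infty)$, there is $\gamma>0$ such that $L\in C^{1,\gamma}(I)$ and, uniformly for $t\in I$ as $d=L(t)-x\downarrow0$,
\begin{equation}\label{eq:tip}
\frac{J(x,t)}{w(x,t)}=L'(t)+\mathcal O(d^\gamma),\qquad w(x,t)=\Bigl(\frac34L'(t)\,d\Bigr)^{1/3}\bigl(1+\mathcal O(d^\gamma)\bigr).
\end{equation}
In particular, $\frac12\le tL'/L\le\frac45$ for every $t>0$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:tip}.
\end{proof}

\begin{remark}
Kovalyshen and Detournay \cite{KD} predicted that, at large times, the cube-root tip sits inside a region where $w\propto d^{3/8}$. Estimates \eqref{eq:profile} and \eqref{eq:lower} below confirm this second law for $t^{1/8}\ll d\ll t^{1/2}$. They show that $w(L-d,t)/w_\infty(L_\infty-d,t)=1+\mathcal O(t^{1/8}/d)$, while $\Phi(\xi)\sim\frac{2\sqrt2}3(1-\xi)^{3/2}$ as $\xi\uparrow1$.
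\end{remark}

\section{Summary and discussion}
We have proved that the PKN model with Carter leak-off is globally well-posed. For constant injection, its solution is classical and obeys the speed equation. It passes monotonically, in the sense of \eqref{eq:cone}, from the storage regime to the leak-off regime. The growth exponent stays in $[\frac12,\frac45]$ throughout, which justifies the bounds used in pressure decline analysis during pumping.

Nordgren's large-time formula is correct to leading order, but its relative error decays only like $t^{-3/8}$. It overestimates the length by an amount $c_1t^{1/8}$ that grows without bound. Once this correction is subtracted, the absolute error tends to zero.

Several questions remain. We do not claim that the remainder in \eqref{eq:twoterm} is optimal; a formal expansion suggests $\mathcal O(t^{-1/4})$. For variable injection, we have not studied the regularity of the front. If a fracture closes and reopens, the exposure time \eqref{eq:theta} differs from the time since first arrival, and our theory covers only the former convention. Finally, the plane-strain and radial models have nonlocal elasticity, and the proof of Theorem \ref{thm:comp} does not apply to them.

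\appendix
\section{Proof of Lemma \ref{lem:kato}}\label{app:kato}
We use the duality argument of Aronson, Crandall and Peletier \cite{ACP}. Write $w_1^4-w_2^4=kz$, where $k=(w_1+w_2)(w_1^2+w_2^2)$ is bounded and nonnegative. Let $t_1<t_2$ be Lebesgue points of $t\mapsto z(t)\in L^1(0,R)$. We also allow $t_1=0$, with $z(0)=0$. Cutting off in time, we obtain
\begin{equation}\label{eq:dual}
\Bigl[\int_0^Rz\phi\id x\Bigr]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Bigl[\int_0^R\bigl(z(\phi_t+k\phi_{xx})+F\phi\bigr)\id x+\beta\phi(0,t)\Bigr]\id t
\end{equation}
for every smooth $\phi\ge0$ on $[0,R]\times[t_1,t_2]$ with $\phi_x=0$ at $x=0,R$.

Choose smooth functions $k_n\ge1/n$, constant near $x=0,R$, with $\|k_n-k\|_{L^2}\le C/n$. Let $\zeta\in C_c^\infty(0,R)$ with $0\le\zeta\le1$, and solve the backward problem
\[
\psi_t+k_n\psi_{xx}=0,\qquad\psi_x=0\ \text{ at }x=0,R,\qquad\psi(\cdot,t_2)=\zeta .
\]
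The solution is smooth, and $0\le\psi\le1$. Multiplication by $\psi_{xx}$ gives $\iint k_n\psi_{xx}^2\le\frac12\|\zeta'\|_{L^2}^2$. Therefore
\[
\Bigl|\iint z(k-k_n)\psi_{xx}\Bigr|\le\iint|z(k-k_n)\psi_{xx}|\le C\bigl\|(k-k_n)k_n^{-1/2}\bigr\|_{L^2}\le Cn^{-1/2}.
\]
Take $\phi=e^{\mu t}\psi$ in \eqref{eq:dual}, with $\mu>0$. Let $n\to\infty$, and then take the supremum over $\zeta$. With $Z(t)=\int z_+\id x$, we find
\[
e^{\mu t_2}Z(t_2)-e^{\mu t_1}Z(t_1)\le\int_{t_1}^{t_2}e^{\mu t}\Bigl[\int_0^R(F+\mu z)_+\id x+\beta_+\Bigr]\id t .
\]
As distributions on $(-\infty,T)$, this means
\[
Z'\le\beta_++\int_0^R\bigl[(F+\mu z)_+-\mu z_+\bigr]\id x .
\]
The integrand is bounded by $|F|$ in absolute value, and tends to $F\one_{\{z>0\}}+F_+\one_{\{z=0\}}$ as $\mu\to\infty$. The lemma follows by dominated convergence. \qed

\section{Proof of Theorem \ref{thm:large}}\label{app:large}
All constants in this appendix are absolute.

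\subsection{A first bound on the lag}
By \eqref{eq:abel}, $L\le L_\infty\le t^{1/2}$. Since $J\le1$, we have $w^4\le L$, and so $V\le L^{5/4}\le t^{5/8}$. Then \eqref{eq:nolte} and \eqref{eq:abel} give
\begin{equation}\label{eq:rough}
0\le V'\le t^{-3/8},\qquad0\le L_\infty-L\le Ct^{1/8}.
\end{equation}

\subsection{The opening at a given distance from the tip}
Fix a time $t$ at which \eqref{eq:flux} holds, and let $0<d\le L=L(t)$. Integrating \eqref{eq:flux} gives $w^4(x,t)=\int_0^L(y-x)_+(w_t+g)\id y$. For $x=L-d$, we have $(y-x)_+=d-\min(L-y,d)$. Since $J(0,t)=1$, it follows that
\begin{equation}\label{eq:rep}
w^4(L-d,t)=d-\int_0^L\min(L-y,d)\,g\id y-\int_0^L\min(L-y,d)\,w_t\id y .
\end{equation}
The last integral lies between $0$ and $dV'\le d^{1/2}t^{-1/8}$.

To treat the first integral, extend $L$ and $L_\infty$ by zero to negative times, and set
\[
\Psi(z)=\int_0^z\min(\zeta,d)\id\zeta,\quad\Delta(\sigma)=L(t)-L(t-\sigma),\quad\Delta_\infty(\sigma)=L_\infty(t)-L_\infty(t-\sigma).
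\]
Both $L(s)/s$ and $L_\infty(s)/s$ are nonincreasing, so $0\le\Delta,\Delta_\infty\le\sigma t^{-1/2}$. The substitution $y=L(t-\sigma)$ and an integration by parts give
\[
\int_0^L\min(L-y,d)\,g\id y=\int_0^\infty\frac{\partial_\sigma\Psi(\Delta(\sigma))}{\sqrt\sigma}\id\sigma=\frac12\int_0^\infty\Psi(\Delta(\sigma))\,\sigma^{-3/2}\id\sigma .
\]
The last expression contains no derivative of $L$. By \eqref{eq:infid}, the same calculation yields
\[
w_\infty^4(L_\infty-d,t)=d-\frac12\int_0^\infty\Psi(\Delta_\infty(\sigma))\,\sigma^{-3/2}\id\sigma .
\]
By \eqref{eq:rough}, $|\Psi(\Delta)-\Psi(\Delta_\infty)|\le Ct^{1/8}\min(d,\sigma t^{-1/2})$. Moreover,
\[
\int_0^\infty\min(d,\sigma t^{-1/2})\,\sigma^{-3/2}\id\sigma=4d^{1/2}t^{-1/4}.
\]
Substituting in \eqref{eq:rep}, we conclude that
\begin{equation}\label{eq:profile}
\bigl|w^4(L-d,t)-w_\infty^4(L_\infty-d,t)\bigr|\le Cd^{1/2}t^{-1/8},\qquad0\le d\le L(t).
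\end{equation}
By continuity, this holds for every $t>0$.

The function $w_\infty^4$ is $1$-Lipschitz in $x$. Hence \eqref{eq:rough} and \eqref{eq:profile} imply $|w^4-w_\infty^4|\le Ct^{1/8}$ for all $x\ge0$. In particular, $w^{1/8,\lambda}\to w_\infty$ pointwise as $\lambda\to\infty$, and \eqref{eq:cone} gives $w\le w_\infty$. This proves the first half of (i).

It also gives $V\le V_\infty:=c_0t^{5/8}$, and thus $V'\le V/t\le\frac85V_\infty'$. By Euler's beta integral,
\begin{equation}\label{eq:beta}
\frac1\pi\int_0^t\frac{V_\infty'(s)}{\sqrt{t-s}}\id s=c_1t^{1/8}.
\end{equation}
Part (ii) now follows from \eqref{eq:abel}.

\subsection{The stored volume}
We have $\Phi(\xi)=\int_\xi^1(\eta-\xi)(1-\eta^2)^{-1/2}\id\eta\ge c(1-\xi)^{3/2}$. Therefore
\begin{equation}\label{eq:lower}
w_\infty^4(L_\infty-d,t)\ge c\,d^{3/2}t^{-1/4}.
\end{equation}
Since $|A-B|\le|A^4-B^4|/B^3$ for $A\ge0$ and $B>0$, estimate \eqref{eq:profile} gives
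\[
|w(L-d,t)-w_\infty(L_\infty-d,t)|\le Cd^{-5/8}t^{1/16}.
\]
The integral of the right-hand side over $0<d<L$ is at most $Ct^{1/4}$. The range $L<d<L_\infty$ also contributes at most $Ct^{1/4}$ to $V_\infty$, because $w_\infty\le t^{1/8}$. Hence $|V-V_\infty|\le Ct^{1/4}$, which completes (i).

\subsection{The position of the front}
Let $E(t)=L(t)-L_\infty(t)+c_1t^{1/8}$. Integrating \eqref{eq:abel} and \eqref{eq:beta} in time, we find
\[
\int_0^tE(s)\id s=\frac1\pi\int_0^t\frac{V_\infty(s)-V(s)}{\sqrt{t-s}}\id s .
\]
For bounded $f$, the integral $\int_0^tf(s)(t-s)^{-1/2}\id s$ changes by at most $4\sqrt\delta\sup|f|$ when $t$ changes by $\delta$. Thus, for $0<\delta\le t/2$, the mean values of $E$ over $[t-\delta,t]$ and $[t,t+\delta]$ are at most $Ct^{1/4}\delta^{-1/2}$ in absolute value.

On the other hand, \eqref{eq:nolte} and \eqref{eq:rough} give the one-sided bound
\[
E'(s)\ge\frac{L(s)-L_\infty(s)}{2s}\ge-Cs^{-7/8}.
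\]
Up to an error $C\delta t^{-7/8}$, the value $E(t)$ is therefore bounded below by the first mean and above by the second. Hence
\[
|E(t)|\le C\bigl(t^{1/4}\delta^{-1/2}+\delta t^{-7/8}\bigr).
\]
For $t\ge1$, the choice $\delta=\frac12t^{3/4}$ proves (iii). \qed

\section{Proof of Theorem \ref{thm:classical}}\label{app:tip}
As for the porous medium equation \cite{CW}, we first show that the front is nondegenerate, and then improve its regularity by a Harnack inequality. Fix $0<t_1<t_2$ with $I\subset(t_1,t_2)$. We work in the region $t_1<t<t_2$, $L(t)/2<x<L(t)$, and write $d=L(t)-x$. Constants may depend on $t_1$ and $t_2$.

\subsection{Bounds on the fluid velocity}
By \eqref{eq:nolte}, $L$ is bi-Lipschitz on compact subsets of $(0,\infty)$. Hence
\begin{equation}\label{eq:gb}
g\asymp d^{-1/2},\qquad|g_x|\le Cd^{-3/2}.
\end{equation}
Differentiating \eqref{eq:cone} at $\lambda=1$ gives
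\[
\tfrac18w-\tfrac12xw_x\le tw_t\le\tfrac15w-\tfrac45xw_x .
\]
We integrate over $(x,L)$, using $-\int_x^Lyw_y\id y=xw+\int_x^Lw\id y$ and $\int_x^Lw\id y\le wd$. The result is
\[
\tfrac12xw\le t\int_x^Lw_t\id y\le Lw .
\]
By \eqref{eq:flux} and \eqref{eq:gb}, $J\asymp w+d^{1/2}$ for a.e.\ $t$, and by continuity for all $t$.

Set $P=\frac43w^3$ and $U=J/w=-P_x$. From $U\ge c$ we get $P\ge cd$, and hence $d^{1/2}\le Cw$. Consequently,
\begin{equation}\label{eq:Ub}
U\asymp1,\qquad P\asymp d .
\end{equation}
In particular, $J$ tends to zero at the front, locally uniformly in time. Together with Theorem \ref{thm:growth} and Lemma \ref{lem:interior}, this shows that $(w,L)$ is a classical solution. It is the only one, since classical solutions are weak solutions.

\subsection{An equation in a fixed domain}
Let $f=4w^2g$. The differential equation in \eqref{eq:PKN} becomes $P_t=-3PU_x+U^2-f$. By Lemma \ref{lem:interior}, we may differentiate it in $x$ to obtain, almost everywhere,
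\[
U_t=3PU_{xx}-5UU_x+f_x .
\]
By \eqref{eq:Ub}, $p=P(x,t)$ can serve as the space variable on a rectangle $(0,p_0)\times(t_1,t_2)$. Write $U(x,t)=Y(p,t)$. The change of variables is of class $C^{2,1}$, so $Y\in W^{2,1}_{r,\mathrm{loc}}$ for all $r<\infty$. The chain rule gives
\[
U_x=-YY_p,\qquad U_{xx}=Y^2Y_{pp}+YY_p^2,\qquad U_t=Y_t+Y_p(3pYY_p+Y^2-f).
\]
The terms quadratic in $Y_p$ cancel, and we obtain
\begin{equation}\label{eq:Y}
\Lop Y=f_x,\qquad\Lop=\partial_t-A\,(3p\,\partial_p^2+b\,\partial_p),\qquad A=Y^2,\quad b=4+f/Y^2 .
\end{equation}
By \eqref{eq:gb} and \eqref{eq:Ub}, $0\le f\le Cp^{1/6}$ and $|f_x|\le Cp^{-5/6}$. After decreasing $p_0$, we have
\begin{equation}\label{eq:coef}
0<A_0\le A\le A_1,\qquad4\le b\le5,
\end{equation}
with constants $A_0,A_1$. Any operator of this form satisfies
\begin{equation}\label{eq:barriers}
\Lop p^{-1/3}=\tfrac13A(b-4)p^{-4/3}\ge0,\qquad\Lop p^{1/6}=-A\bigl(\tfrac b6-\tfrac5{12}\bigr)p^{-5/6}\le-\tfrac14A_0p^{-5/6}.
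\end{equation}

\subsection{Decay of oscillation}
Let $S_r=(0,r)\times(-r,0]$ and $G=[\frac14,\frac12]\times[-\frac34,-\frac12]$.

\begin{lemma}\label{lem:osc}
There are $\rho,\eta\in(0,1)$, depending only on $A_0$ and $A_1$, with the following property. Let $\Lop$ be an operator of the form \eqref{eq:Y}, with measurable coefficients $A,b$ satisfying \eqref{eq:coef}. Let $Z\in C(S_1)\cap W^{2,1}_{2,\mathrm{loc}}(S_1)$ satisfy $Z\ge0$ and $\Lop Z\ge0$. If $Z\ge1$ on at least half of $G$ in measure, then $Z\ge\eta$ on $S_\rho$.
\end{lemma}
\begin{proof}
Set $\mu=\min(1,4A_0)$ and $\rho=\mu/16$. For $\rho/2<p<1$, the operator is uniformly parabolic with bounded coefficients. We use the Krylov--Safonov weak Harnack inequality \cite{KS}, \cite[Chapter VII]{lieberman} in the following form: a nonnegative strong supersolution that is at least one on half of an interior rectangle has a positive lower bound on each strictly later compact set away from the lateral boundary, and this bound depends only on the sets and the bounds on the coefficients. It gives $\eta_1=\eta_1(A_0,A_1)\in(0,1)$ such that $Z(\rho,t)\ge\eta_1$ for $-\frac14\le t\le0$.

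On $(0,\rho]\times[-\frac14,0]$, consider $B=p-\rho+\mu(t+\frac14)$. We have $\Lop B=\mu-Ab\le0$ and $B\le1$, while $B\le0$ at $t=-\frac14$. Let $\varepsilon>0$. By \eqref{eq:barriers}, the function $Z+\varepsilon p^{-1/3}-\eta_1B$ is a supersolution. It is nonnegative at $t=-\frac14$, at $p=\rho$, and for all small $p$. By the maximum principle for strong solutions \cite[Chapter VII]{lieberman}, it is nonnegative throughout. Let $\varepsilon\to0$. Since $B\ge\rho$ for $t\ge-\frac18$, we may take $\eta=\eta_1\rho$.
\end{proof}

Fix $t_0$ in a compact subinterval of $(t_1,t_2)$. For small $r$, let $m$, $M$ and $\omega(r)=M-m$ be the infimum, supremum and oscillation of $Y$ on $(0,t_0)+S_r$. By \eqref{eq:Y} and \eqref{eq:barriers}, there is a constant $C_1$ such that
\[
Z_1=Y-m+C_1(r^{1/6}-p^{1/6}),\qquad Z_2=M-Y+C_1(r^{1/6}-p^{1/6})
\]
are nonnegative supersolutions on this set. Their sum is at least $\omega(r)$. Hence one of them is at least $\omega(r)/2$ on half of $(0,t_0)+rG$. The class of operators is invariant under the dilation of $p$ and $t-t_0$ by the same factor. Lemma \ref{lem:osc} therefore yields
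\[
\omega(\rho r)\le\bigl(1-\tfrac\eta2\bigr)\omega(r)+C_1r^{1/6}.
\]
Iteration gives $\omega(r)\le Cr^\gamma$ for some $\gamma\in(0,1)$, uniformly in $t_0$. Thus $Y(p,t)$ has a limit $Y_0(t)>0$ as $p\downarrow0$. This limit is $\gamma$-H\"older continuous, and $|Y-Y_0|\le Cp^\gamma$. Integrating $P_x=-U$ from the tip, we obtain
\begin{equation}\label{eq:tip0}
J/w=Y_0(t)+\mathcal O(d^\gamma),\qquad w=\bigl(\tfrac34Y_0(t)\,d\bigr)^{1/3}\bigl(1+\mathcal O(d^\gamma)\bigr).
\end{equation}

\subsection{The speed equation}
Since $J$ is bounded and continuous for $t>0$, identity \eqref{eq:mass} holds for every $x$. Let $L$ be differentiable at $t_0$. Put $k=L'(t_0)>0$ and $a=(\frac34Y_0(t_0))^{1/3}$. We evaluate the first identity in \eqref{eq:mass} at $x=L(t_0)$ and $t=t_0+s$, and let $s\downarrow0$. The leaked volume beyond this point is $\mathcal O(s^{3/2})$. By \eqref{eq:tip0}, the identity reads
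\[
\tfrac34a\,(ks)^{4/3}=\tfrac34a\,Y_0(t_0)\,k^{1/3}s^{4/3}+o(s^{4/3}).
\]
Hence $L'=Y_0$ almost everywhere. Since $L$ is locally Lipschitz and $Y_0$ is H\"older continuous, $L\in C^{1,\gamma}(I)$ and $L'=Y_0$ everywhere on $I$. Now \eqref{eq:tip0} is \eqref{eq:tip}. \qed

\end{document}
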